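\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\usepackage{bm}
\usepackage{hyperref}

\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Training hybrid machine learning potentials beyond the overlap limit of reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We introduce cluster reweighting, a method to train machine learning potentials on ab initio data and static experimental observables using a single reference simulation. Current methods reweight whole configurations and need a number of them that grows exponentially with the size of the system. We instead reweight small groups of cells and combine the results by inclusion and exclusion. For finite-range models that satisfy a Lee--Yang condition, we prove that of order $\eps^{-2-\gamma}$ configurations predict an observable to accuracy $\eps$, for all values of the model parameters at once and for any system size. Here $\gamma=O(\delta^{2/d})$, where $\delta$ is the strength of a weak correction to the potential and $d$ is the dimension. A lower bound shows that this dependence on $\delta$ is optimal. The cost stays polynomial for strong corrections that do not cross a phase transition, and in homogeneous systems one sufficiently large configuration is enough. All results are analytical.
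\end{abstract}

\maketitle

The predictions of molecular dynamics (MD) are only as good as the potential energy surface (PES) that drives the atoms~\cite{frenkel}. Machine learning (ML) models reproduce an \textit{ab initio} PES at a small fraction of its cost~\cite{behler,zhang}, but they inherit the errors of the electronic structure method. Measured properties can be used to correct these errors. Such fits were first developed for simple force fields~\cite{norgaard}, were extended to neural networks by differentiable trajectory reweighting~\cite{thaler}, and were later combined with \textit{ab initio} data~\cite{rocken}. Pe\~na-Cano and Piaggi~\cite{pena} obtained hybrid models with the experimental density and structure of liquid water by reweighting a fixed reference trajectory throughout the training. More recently, weights on trajectories have been used to fit dynamical observables~\cite{wang,lechner}.

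Reweighting requires the old and new ensembles to overlap. The logarithm of the weight is extensive, and the number of samples needed is exponential in the relative entropy between the ensembles~\cite{chatterjee}. For a fixed correction per atom, the cost is therefore exponential in the number of atoms. This collapse has been documented for ML models in a system of 601 atoms~\cite{majumdar}, and loss of overlap is the main limitation reported in Ref.~\cite{lechner}. The usual remedies are to run a new simulation whenever overlap is lost~\cite{thaler,lechner}, or to keep one or two cumulants of the energy difference and accept a systematic error~\cite{majumdar}.

In this Letter, we show that static observables can be learned from one simulation even when the ensembles do not overlap. We construct an estimator whose error is controlled throughout the training, with a number of configurations that is independent of system size and polynomial in the accuracy. We also prove that no choice of nonnegative weights on configurations can achieve this, and that our exponent has the best possible dependence on the strength of the correction. The proofs are given in the appendices.

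We consider a model with parameters $\bt$ and the hybrid loss of Ref.~\cite{pena},
\begin{equation}
 \mathcal{L}(\bt)=\mathcal{L}_0(\bt)+p_O\left(\av{O}_{\bt}-O_\mathrm{exp}\right)^2,
 \label{eq:loss}
\end{equation}
where $\mathcal{L}_0$ measures the error in \textit{ab initio} energies and forces, $p_O$ is a prefactor, and $O_\mathrm{exp}$ is the measured value of the observable $O$. The task is to compute $\av{O}_{\bt}$ from $n$ configurations $\bR^i$ sampled with a reference model $\bt_0$.

We use the fact that the energy is a sum of atomic terms of finite range. Divide a periodic cubic box in $d$ dimensions into $N$ cubic cells whose side is at least this range. A function is \emph{local at $j$} if it depends only on cell $j$ and the cells that touch it. In terms of integer cell coordinates, we define the distance $|i-j|=\lceil\|i-j\|_\infty/2\rceil$. Functions local at $i$ and $j$ then depend on disjoint cells if $|i-j|>1$. Let $e_j(\bR;\bt)$ be the sum of the atomic energies in cell $j$, let $\beta$ be the inverse temperature, and define
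\begin{align}
 u_j&=\beta\left[e_j(\bR;\bt)-e_j(\bR;\bt_0)\right],\nonumber\\
 W_T&=\prod_{j\in T}e^{-u_j}=\prod_{j\in T}(1+f_j),
\end{align}
where $f_j=e^{-u_j}-1$ and $T$ is any set of cells. We work in the grand canonical ensemble,
\begin{equation}
 \av{O}_{\bt}=\frac{\mathbb{E}\big[O\prod_j g_je^{-u_j}\big]}{\mathbb{E}\big[\prod_j g_je^{-u_j}\big]},
 \qquad g_j=e^{-\beta e_j(\bR;\bt_0)}.
 \label{eq:ensemble}
\end{equation}
Here $\mathbb{E}$ averages over an ideal gas in which the occupancy of each cell is restricted to a finite range. We use only that the cells are independent under $\mathbb{E}$, so lattice models are included. The observable is $O=\sum_a c_ao_a$, where $o_a$ is local at $a$, $|o_a|\le1$, $c_a\ge0$, and $\sum_ac_a=1$. After rescaling, this covers the density, the bins of a radial distribution function, and properties of a single site.

Suppose that the correction is switched on only in the cells of $T$. Ordinary reweighting~\cite{zwanzig} estimates the average of $o_a$ in this partly corrected system as
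\begin{equation}
 \hat F_a(T)=\frac{\sum_{i=1}^n o_a(\bR^i)\,W_T(\bR^i)}{\sum_{i=1}^n W_T(\bR^i)}.
 \label{eq:partial}
\end{equation}
The estimator of Refs.~\cite{thaler,pena} is the case in which $T$ is the whole box. For small $T$, Eq.~\eqref{eq:partial} has no overlap problem, but it omits most of the correction. To recover the rest, we define for any function $Q$ of sets
\begin{equation}
 \Delta_SQ=\sum_{T\subseteq S}(-1)^{|S|-|T|}Q(T),
\end{equation}
so that $Q(T)=\sum_{S\subseteq T}\Delta_SQ$. The increment $\Delta_S\hat F_a$ is the part of the response that requires all the cells of $S$ together. Let $\lambda_a(S)$ be the length of the shortest walk that starts at $a$ and visits every cell of $S$. The cluster reweighting estimator is
\begin{align}
 \hat O(\bt)&=\sum_a c_a\sum_{S\in\cC_a}\Delta_S\hat F_a,\label{eq:estimator}\\
 \cC_a&=\{S:\ |S|\le K,\ \lambda_a(S)\le L\}.\nonumber
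\end{align}
Without the two cutoffs it reduces to the estimator of Ref.~\cite{pena}. With them, no weight involves more than $K$ cells. A cluster need not be connected, and the cutoff on $\lambda_a$ lets it contain either a few distant cells or many nearby ones.

Several ingredients of this construction have a long history. The inclusion--exclusion formula is that of numerical linked-cluster expansions~\cite{rigol}, where each cluster is solved in isolation. Here each cluster remains embedded in the interacting reference system and is evaluated from samples. Restricting the weights to a neighborhood is known from particle filters~\cite{rebeschini} and has been applied to atomic environments~\cite{generative}. In general, however, a neighborhood must have a radius of order $\ln(1/\eps)$ to reach accuracy $\eps$, and its weights then cost $\exp[O(\ln^d(1/\eps))]$ samples. Our proofs use the classical link between analyticity and the decay of correlations~\cite{lebowitz,duneau}, and an analytic continuation in the spirit of Barvinok~\cite{barvinok}. To our knowledge, the estimator in Eq.~\eqref{eq:estimator} and the bounds on its sampling cost are new.

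We now describe the training. As in Ref.~\cite{pena}, an \textit{ab initio} dataset A is used to obtain $\bt_0$, and a simulation of that model provides a dataset B. The training starts from $\bt_0$ and adjusts a bounded correction to the atomic energies, for instance a network with a saturating output. One evaluation of the model on a configuration gives all the $u_j$. Since $\cC_a$ is closed under taking subsets, the inner sum in Eq.~\eqref{eq:estimator} is a combination of the ratios $\hat F_a(T)$, $T\in\cC_a$, with integer coefficients that are computed once. It replaces $\av{O}_{\bt}$ in Eq.~\eqref{eq:loss} and can be differentiated automatically. In a system invariant under translations by whole cells, we fix $a$ and let both sums in Eq.~\eqref{eq:partial} also run over translations of each configuration by a coarse sublattice. We call this the pooled estimator.

Before stating the results, we specify our assumptions. The $n$ configurations are independent samples of the reference ensemble. The parameters range over a subset of the unit ball in $\mathbb{R}^p$, and $u_j$ and $o_a$ are Lipschitz in $\bt$ with a constant $\Lambda\ge1$, uniformly in $\bR$. The physical assumption is the following.

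\textit{Condition Z.} There are $b\in(0,1]$ and $q\in(0,1)$, independent of $N$, and bounded weights $g_j(s)$, local at $j$ and analytic for $|s|<1$, with $g_j(0)=1$ and $g_j(q)=g_j$, such that
\begin{equation}
 \mathbb{E}\Big[\prod_j g_j(s)(1+h_j)\Big]\neq0
 \label{eq:Z}
\end{equation}
for all $|s|<1$ and all complex functions $h_j$, local at $j$, with $|h_j|\le b$.

By a conformal map, the disk may be replaced by any simply connected neighborhood of a path in temperature, activity, or coupling. Condition Z thus says that the reference state can be reached from the ideal gas without meeting a phase transition in the sense of Yang and Lee~\cite{yang}, even in weak local fields. It is a version of complete analyticity~\cite{dobrushin} along a path. It involves only the reference model, and the path is never simulated. We verify it for dilute gases and at high temperature in Appendix~\ref{app:basic}.

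Our main result concerns corrections that are weak in each cell, although their total may be arbitrarily large.

\textit{Theorem 1.} Under Condition Z there are $\delta_0,c>0$, depending only on $b,q,d$, with the following property. Suppose that $|f_j|\le\delta\le\delta_0$ for all $j$, $\bR$, and $\bt$, and let $0<\eps,\alpha<1/2$. For suitable $K$ and $L$ of order $\ln(1/\eps)$, and
\begin{equation}
 n\ge C\,\eps^{-2-\gamma}\left[p\ln\frac{\Lambda}{\eps}+\ln\frac1\alpha\right],
 \qquad \gamma\le c\,\delta^{2/d},
 \label{eq:main}
\end{equation}
we have, with probability at least $1-\alpha$,
\begin{equation}
 \sup_{\bt}\big|\hat O(\bt)-\av{O}_{\bt}\big|\le\eps .
 \label{eq:uniform}
\end{equation}
The number of clusters is $|\cC_a|\le C\eps^{-\gamma'}$, where $\gamma'\to0$ as $\delta\to0$. For the pooled estimator, $n$ in Eq.~\eqref{eq:main} may be replaced by $nN/\ln^d(1/\eps)$. The constant $C$ depends only on $b,q,d,\delta$.

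The size of the system does not appear in Eq.~\eqref{eq:main}. With pooling, only the total number $nN$ of sampled cells matters, so a larger box reduces the number of configurations and eventually one is enough. Because Eq.~\eqref{eq:uniform} holds for all $\bt$ at once, the optimizer cannot exploit the noise in dataset B, however many steps it takes. A model that appears to reproduce $O_\mathrm{exp}$ does reproduce it to within $\eps$. Moreover, for $|O_\mathrm{exp}|\le1$ the estimated and exact losses differ by at most $5p_O\eps$. A minimizer of the former is thus within $10p_O\eps$ of the minimum of the latter. Several observables or temperatures are handled by a union bound, with one dataset B for each temperature.

The theorem also covers fitting a density at a prescribed pressure $P$. We treat a shift of the chemical potential as one more parameter in $u_j$, which leaves the forces unchanged. Differentiating the grand partition function gives
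\begin{equation}
 \beta V\,(P_{\bt}-P_{\bt_0})=-\int_0^1dz\sum_a\av{u_a}_{\bt,z},
\end{equation}
where $V$ is the volume and the average uses the corrections $zu_j$. The integrand is a local observable, and $z$ can be counted among the parameters. Density and pressure can therefore be fitted together from the same data.

We next remove the restriction to weak corrections, by evaluating Eq.~\eqref{eq:estimator} for several small values of $z$ and extrapolating to $z=1$.

\textit{Theorem 2.} Assume Condition Z and $|u_j|\le u_*$, with $u_*$ arbitrary. Suppose that $\av{O}_{\bt,z}$ extends to a bounded analytic function of $z$ in a complex neighborhood of $[0,1]$, with the bound and the neighborhood independent of $N$ and $\bt$. Then a fixed linear combination of $O(\ln(1/\eps))$ cluster estimates satisfies Eq.~\eqref{eq:uniform} under the same sampling conditions, with $\gamma$ and $\gamma'$ replaced by finite exponents. These exponents and $C$ now also depend on $u_*$, the bound, and the neighborhood, but not on $N$.

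The added hypothesis expresses the absence of a phase transition between the \textit{ab initio} and hybrid models. No overlap between them is required.

Finally, we compare these bounds with what other estimators can achieve.

\textit{Theorem 3.} (a) Assume Condition Z and let $O=N^{-1}\sum_ao_a$ be independent of $\bt$. With probability at least $1-2n\,e^{-b^2N\zeta^2/32}$, every average of $O(\bR^1),\dots,O(\bR^n)$ with nonnegative weights lies within $\zeta$ of $\av{O}_{\bt_0}$.

(b) There are $b,q,c'>0$, depending only on $d$, such that the following holds for each $0<\delta<1/2$ along a sequence $\eps\to0$. Consider any estimator that uses only the values of $u_j$ and $o_a$ in the sampled configurations. If it has error at most $\eps$ with probability $3/4$ for every system with $|f_j|\le\delta$ that satisfies Condition Z, then
\begin{equation}
 n\ge c'\,\eps^{-2-c'\delta^{2/d}}.
\end{equation}

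Part (a) applies to the reweighting formula of Refs.~\cite{thaler,rocken,pena}, and also to clipped weights and maximum entropy weights. Predicting a fixed shift of the observable requires $n$ exponential in $N$. If the simulation is repeated during training, each run can predict a shift of at most order $\sqrt{\ln n/N}$. Nor does a small box give a polynomial cost. When finite-size errors decay exponentially with the side of the box, keeping them below $\eps$ requires $N\gtrsim\ln^d(1/\eps)$, and $n$ then exceeds every power of $1/\eps$ for $d\ge2$. Equation~\eqref{eq:estimator} escapes this bound because it combines different weights with both signs. Part (b) shows that the exponent $2+\gamma$ in Theorem 1 is optimal up to the constant multiplying $\delta^{2/d}$.

We note the limits of these results. We have not tested the method numerically. Our constants are conservative, $\delta_0$ is small, and the exponent in Theorem 2 can be large, so the size at which the method overtakes ordinary reweighting remains to be measured. Condition Z is an assumption for dense liquids such as water. It excludes critical points and other states with power-law correlations. Using MD at a fixed number of atoms relies on the equivalence of ensembles for local averages, which we do not prove. We also make no claim about dynamical observables or about the convergence of the optimizer.

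In summary, we have shown that loss of overlap does not prevent the training of hybrid ML models from one simulation. Under a Lee--Yang condition, cluster reweighting replaces a sampling cost exponential in the system size by one that is independent of it and polynomial in the accuracy. For weak corrections, the exponent approaches that of a simple ensemble average at the optimal rate. This suggests that experimental data could be used directly to refine models of systems that need large boxes, such as interfaces and dilute solutions.

\section*{Data Availability Statement}

No data were generated or analyzed in this work.

\appendix

\section{Consequences of Condition Z}
\label{app:basic}

We write $\av{\cdot}$ for the reference average and $\av{\cdot}_{s,h}$ for the normalized average with the weights in Eq.~\eqref{eq:Z}, omitting $h$ when it is zero. Set
\begin{gather}
 M=2/b,\quad m=\tfrac14\ln(1/q),\quad G(\kappa)=(1+4d/\kappa)^d,\nonumber\\
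 r=8M\delta,\qquad y=2G(m)\,r/q .
\end{gather}
We define $\delta_0$ by $y=1/9$, so that $y\le1/9$ and $r\le1/18$. Since $|j-a|\ge\|j-a\|_1/(2d)$, we have $\sum_je^{-\kappa|j-a|}\le\coth^d(\kappa/4d)\le G(\kappa)$. Ordering each set along its shortest walk gives
\begin{equation}
 \sum_{|S|=k}e^{-\kappa\lambda_a(S)}\le G(\kappa)^k .
 \label{eq:count}
\end{equation}

\textit{Lemma 1.} Let $|s|<1$, and let $x_j$ be local at $j$ with $|x_j|\le1$. If all $|h_j|\le b/3$, then $|\av{x_a}_{s,h}|\le M$. If all $|h_j|\le b/4$, then
\begin{equation}
 2^{-|T|}\le\Big|\Big\langle\prod_{j\in T}(1+h_j)\Big\rangle_s\Big|\le(3/2)^{|T|}.
 \label{eq:denominator}
\end{equation}
Also, $|\av{\prod_{j\in T}x_j}_s|\le(3M)^{|T|}$.

\textit{Proof.} For $|t|\le b/2$ we have $|(1+h_a)(1+tx_a)-1|\le b$. Condition Z gives $1+t\av{x_a}_{s,h}\ne0$ on this disk, which is the first claim. For the second, insert the factors one at a time. Each multiplies the average by a number within $Mb/4=1/2$ of one. For the third, take $h_j=t_jx_j$ with $|t_j|=b/4$ and apply Cauchy's estimate to the coefficient of $\prod_jt_j$. $\square$

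We will also give each cell its own variable $s_j$, and call a cell \emph{active} if $s_j\neq0$. The averages are jointly analytic near $s_j=0$, because their denominators do not vanish there.

\textit{Lemma 2.} Let $Q$ be analytic in the $s_j$ near the origin and vanish whenever fewer than $\tau$ cells are active. If $Q(s,\dots,s)$ extends analytically to $|s|<1$ with $|Q|\le B$, then $|Q(q,\dots,q)|\le Bq^\tau$.

\textit{Proof.} Every monomial in the Taylor series of $Q$ contains at least $\tau$ distinct variables. Hence $Q(s,\dots,s)$ has a zero of order at least $\tau$, and the Schwarz lemma applies. $\square$

Let $\av{\cdot}_{T,T'}$ denote the reference ensemble reweighted by $W_TW_{T'}$, and let $\Delta'$ act on $T'$.

\textit{Lemma 3.} Let $x$ be local at $a$ with $|x|\le1$. Let $\psi$ be analytic with $|\psi|\le B$ on the closed disk of radius $M$, and put $Q(T,T')=\psi(\av{x}_{T,T'})$. Then
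\begin{equation}
 \sum_{|S|+|S'|=k}e^{m\lambda_a(S\cup S')}\,|\Delta_S\Delta'_{S'}Q|\le By^k .
 \label{eq:tree}
\end{equation}

\textit{Proof.} Replace the factors $1+f_j$ by $1+t_jf_j$ for $j\in S$ and by $1+t'_jf_j$ for $j\in S'$. For $|t_j|,|t'_j|\le2/r$ we have $|t_jf_j|,|t_j'f_j|\le b/8$, so the total factor in each cell is within $b/3$ of one. By Lemma 1, $|Q|\le B$ on this polydisk for every $|s|<1$. In each variable,
\begin{equation}
 Q|_{t=1}-Q|_{t=0}=\frac1{2\pi i}\oint_{|t|=2/r}\frac{Q\,dt}{t(t-1)},
 \label{eq:cauchy}
\end{equation}
which multiplies the bound by $(2/r-1)^{-1}\le r$. Thus $|\Delta_S\Delta'_{S'}Q|\le Br^k$ for all $|s|<1$.

Now let $I$ be the set of active cells, and join the cells of $\{a\}\cup S\cup S'\cup I$ that are at distance one. Different components are independent under $\mathbb{E}$. If a cell of $S\cup S'$ lies outside the component of $a$, its factor cancels between numerator and denominator, and the mixed difference vanishes. Otherwise, a walk around a spanning tree of that component shows that $\lambda\equiv\lambda_a(S\cup S')\le2(k+|I|)$. Lemma 2 therefore gives
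\[
 |\Delta_S\Delta'_{S'}Q|\le Br^kq^{\lambda/2-k}=B(r/q)^ke^{-2m\lambda}.
\]
Summing as in Eq.~\eqref{eq:count}, with two labels for each cell, gives the factor $[2G(m)]^k$. $\square$

\textit{A sufficient criterion.} Let $\chi=5^d$. Condition Z holds with $q=1/2$ whenever the $g_j$ are bounded and
\begin{equation}
 4\max_j\|g_j-1\|_\chi+b\le x_*\equiv[e^2\chi(\chi+1)]^{-1},
 \label{eq:criterion}
\end{equation}
where the norm is that of $L^\chi(\mathbb{E})$. For bounded cell energies this is so at high temperature, and also at low activity if empty cells are allowed.

To see this, take $g_j(s)=1+2s(g_j-1)$ and $x_j=g_j(s)(1+h_j)-1$, so that $\|x_j\|_\chi\le x_*$. Expanding $\mathbb{E}\prod_j(1+x_j)$ gives a gas of connected sets $S$ with weights $w(S)=\mathbb{E}\prod_{j\in S}x_j$. The cells can be divided into $\chi$ classes within which the $x_j$ are independent, so H\"older's inequality gives $|w(S)|\le x_*^{|S|}$. At most $(e\chi)^k$ connected sets of size $k$ contain a given cell~\cite{borgs}. The sum of $|w(S')|e^{|S'|}$ over the sets $S'$ within distance one of $S$ is thus at most $\chi|S|\sum_{k\ge1}(e^2\chi x_*)^k=|S|$. This is the Koteck\'y--Preiss criterion~\cite{kotecky}, under which the partition function is nonzero.

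\section{Proof of Theorem 1}
\label{app:main}

We first fix $a$ and $\bt$ and drop the index $a$. Choose
\begin{equation}
 \Gamma=\frac{4M}{\eps},\qquad L=\frac{\ln\Gamma}{m},\qquad
 K=\left\lceil\frac{\ln\Gamma}{\ln(1/y)}\right\rceil .
\end{equation}
We call a quantity \emph{polynomial} if it is at most $C\eps^{-C}$, with $C=C(b,q,d,\delta)$. Equation~\eqref{eq:count} gives $|\cC|\le(K+1)e^{\kappa L}G(\kappa)^K$ for any $\kappa>0$. Taking $\kappa=1/\ln(1/y)$ yields $|\cC|\le C\eps^{-\gamma'}$ with $\gamma'=\kappa[1+1/m+\ln G(\kappa)]$, which vanishes as $\delta\to0$. Since $9rG(m)\le1/2$, we also have
\begin{equation}
 \sum_{S\in\cC}(9r)^{|S|}\le e^{mL}\sum_{k\ge0}[9rG(m)]^k\le2\Gamma .
 \label{eq:sum}
\end{equation}

\textit{Truncation.} Let $F(T)=\av{oW_T}/\av{W_T}$, so that $\av{o}_{\bt}=\sum_S\Delta_SF$. Lemma 3 with $S'=\emptyset$ and $B=M$ gives
\begin{equation}
 \sum_{S\notin\cC}|\Delta_SF|\le Me^{-mL}\sum_{k\ge1}y^k+M\sum_{k>K}y^k\le\frac{\eps}{16}.
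 \label{eq:bias}
\end{equation}

\textit{Linearization.} An overbar denotes the average over dataset B. Write $f_T=\prod_{j\in T}f_j$ and $\eta=1/(6\Gamma)$. Suppose that
\begin{equation}
 \big|\overline{Xf_T}-\av{Xf_T}\big|\le\eta\,\delta^{|T|}
 \label{eq:moments}
\end{equation}
for all $T\in\cC$ and $X\in\{1,o\}$. For $S\in\cC$, let $W=\prod_{j\in S}(1+t_jf_j)$ with $|t_j|\le2/r$, and extend $F$ and $\hat F$ accordingly. Expanding the product shows that the errors of $\overline W$ and $\overline{oW}$ are at most $\eta(9/8)^{|S|}$. By Eq.~\eqref{eq:denominator}, they are at most $\eta3^{|S|}|\av W|$. Furthermore $\eta3^{|S|}\le1/2$, because $3^K\le3\Gamma^{1/2}$.

Define $\varphi=(o-F)W/\av W$, which has zero mean. Then
\[
 \hat F-F-\overline\varphi=\overline\varphi\;\frac{\av W-\overline W}{\overline W}.
\]
Since $|F|\le M$, the two factors on the right are bounded by $2M\eta3^{|S|}$ and $2\eta3^{|S|}$. With $\Phi=\sum_{S\in\cC}\Delta_S\varphi$, Eqs.~\eqref{eq:cauchy} and~\eqref{eq:sum} give
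\begin{equation}
 \Big|\sum_{S\in\cC}\Delta_S(\hat F-F)-\overline\Phi\Big|\le8M\eta^2\Gamma=\frac{\eps}{18}.
 \label{eq:linear}
\end{equation}
In the same way, $|\varphi|\le2M3^{|S|}$ implies $|\Phi|\le4M\Gamma$.

\textit{Variance.} We have $\av{\varphi(T)\varphi(T')}=He^U$, where
\begin{align*}
 H&=\big\langle[o-F(T)][o-F(T')]\big\rangle_{T,T'},\\
 U&=\ln\av{W_TW_{T'}}-\ln\av{W_T}-\ln\av{W_{T'}},
\end{align*}
and hence
\begin{equation}
 \av{\Phi^2}=\sum_{S,S'\in\cC}\Delta_S\Delta'_{S'}(He^U).
 \label{eq:var0}
\end{equation}
A function of $(T,T')$ is a multilinear polynomial in the indicator variables of $T$ and $T'$. Its monomials are labeled by pairs $(S,S')$, and its coefficients are the mixed differences. Multiplying monomials takes the union of their labels, so the sum $\|\cdot\|$ of the absolute coefficients is submultiplicative. By Lemma 3, $F$ and the averages of $o$ and $o^2$ have norm at most $2M$. Therefore $\|H\|\le2M+12M^2\le13M^2$.

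The coefficients of $U$ vanish if $S$ or $S'$ is empty. If $j\in S$ and $S'\ne\emptyset$, then
\[
 \Delta_S\Delta'_{S'}U=\Delta_{S\setminus j}\Delta'_{S'}\ln\big(1+\av{f_j}_{T,T'}\big).
\]
Apply Lemma 3 at cell $j$ with $x=f_j/\delta$, $\psi(x)=\ln(1+\delta x)$, and $B=2M\delta$. Only orders $k\ge1$ occur, so
\begin{equation}
 \sum_{S\ni j}\sum_{S'}|\Delta_S\Delta'_{S'}U|\le2M\delta\sum_{k\ge1}y^k\le\frac{ry}{2}.
 \label{eq:anchor}
\end{equation}

Now expand $e^U=\sum_kU^k/k!$. A product of $k$ monomials of $U$ contributes to Eq.~\eqref{eq:var0} only if their first labels lie in a common member of $\cC$. Pick one cell from each first label by a fixed rule. These $k$ cells can then be visited from $a$, in some order, by a walk of length at most $L$. For any $\kappa>0$, the indicator of this event is bounded by the sum of $e^{\kappa(L-\text{length})}$ over the $k!$ orders. This sum cancels the factor $1/k!$, and Eq.~\eqref{eq:anchor} gives
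\[
 \av{\Phi^2}\le13M^2e^{\kappa L}\sum_{k\ge0}\big[ry\,G(\kappa)/2\big]^k .
\]
Choosing $G(\kappa)=1/(ry)$, we obtain
\begin{equation}
 \av{\Phi^2}\le26M^2\Gamma^\gamma,\qquad
 \gamma=\frac{4d}{m\,[(ry)^{-1/d}-1]}.
 \label{eq:variance}
\end{equation}
Since $ry$ is proportional to $\delta^2$ and is at most $1/162$, we have $\gamma\le c\,\delta^{2/d}$.

\textit{Concentration.} Let $\av Y=0$ and $\av{Y^2}\le D$. For $\xi>0$ set $t=\xi/(4D)$, and suppose that $t|Y|\le1$. From $e^x\le1+x+x^2$ for $|x|\le1$ we get $\av{e^{\pm tY}}\le e^{2t^2D}$, and so
\begin{equation}
 \Pr\big(|\overline Y|>\xi\big)\le2e^{-n\xi^2/(8D)}.
 \label{eq:tail}
\end{equation}
We apply this to $Y=\Phi$, with $\xi=\eps/4$ and $D=26M^2\Gamma^\gamma$. We also apply it to the centered variables $Xf_T/\delta^{|T|}$, with $\xi=\eta$ and $D=1$. In both cases $t|Y|\le1$. Thus Eq.~\eqref{eq:moments} and $|\overline\Phi|\le\eps/4$ hold together, except with probability $(4|\cC|+2)\exp(-n\eps^{2+\gamma}/C)$.

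\textit{Uniformity.} Both $F(T)$ and $\hat F(T)$ are averages with positive weights. Interpolating $u_j$ and $o$ linearly between two parameter values shows that they are Lipschitz in $\bt$ with constant $(1+2K)\Lambda$. The Lipschitz constant of $\sum_{S\in\cC}\Delta_S(\hat F-F)$ is then at most $2^{K+1}|\cC|(1+2K)\Lambda$, which is $\Lambda$ times a polynomial. Hence there is a net of at most $\exp[Cp\ln(\Lambda/\eps)]$ parameter values that determines this sum to within $\eps/4$. A union bound over the net, with Eqs.~\eqref{eq:bias} and~\eqref{eq:linear}, bounds the error at cell $a$ by $\eps/16+\eps/18+\eps/4+\eps/4<\eps$ for all $\bt$, under Eq.~\eqref{eq:main}.

It remains to average over $a$. The error at any cell is always at most $B_0=2^K|\cC|+1$, which is polynomial. We require a failure probability $\alpha\eps/B_0$ at each cell, which only changes $C$. By Markov's inequality, the total weight $\sum c_a$ of the failing cells exceeds $\eps/B_0$ with probability at most $\alpha$. Otherwise the error of $\hat O$ is at most $2\eps$. Replacing $\eps$ by $\eps/2$ proves Eq.~\eqref{eq:uniform}.

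\textit{Pooling.} Take $\nu$ translates $a_1,\dots,a_\nu$ of $a$ at mutual distances greater than $2(L+w)$, where $w$ is an integer chosen below. The overbar now averages over configurations and translates. It suffices to prove Eq.~\eqref{eq:tail} with $n\nu$ in place of $n$.

Let $Y_k$ be the translate of $Y$ to $a_k$, and let $P_k=1\pm tY_k+t^2Y_k^2\ge e^{\pm tY_k}$. For each $Y$ used above, $P_k$ is a linear combination of products of at most $2K+2$ functions bounded by one, each local at a cell within distance $L$ of $a_k$. The sum of the absolute coefficients is polynomial, by Eq.~\eqref{eq:denominator}. The last part of Lemma 1 then shows that, for any set $\mathcal{A}$ of translates,
\[
 Q_{\mathcal{A}}(s)=\Big\langle\prod_{k\in\mathcal{A}}\big(P_k-\av{P_k}_s\big)\Big\rangle_s
\]
satisfies $|Q_{\mathcal{A}}|\le B^{|\mathcal{A}|}$ with $B$ polynomial.

The shells $L<|j-a_k|\le L+w$ are disjoint, and each has $w$ layers. If fewer than $w|\mathcal{A}|$ cells are active, one of the layers around some $a_k$, $k\in\mathcal{A}$, has no active cell. The average factorizes across this layer, and the inner factor has zero mean. Lemma 2 gives $|Q_{\mathcal{A}}(q)|\le(Bq^w)^{|\mathcal{A}|}$. Expanding each $P_k$ about its mean,
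\[
 \Big\langle\prod_ke^{\pm tY_k}\Big\rangle\le(1+t^2D+Bq^w)^\nu\le e^{2\nu t^2D},
\]
provided that $Bq^w\le t^2D$. This holds for some $w=O(\ln(1/\eps))$, and Eq.~\eqref{eq:tail} follows with $n\nu$ samples. A sublattice of spacing $O(\ln(1/\eps))$, or a single cell if the box is smaller than that, gives $\nu\ge N/[C\ln^d(1/\eps)]$. $\square$

\section{Proof of Theorem 2}

Take an ellipse around $[0,1]$, symmetric about the real axis, inside which $\av O_{\bt,z}$ is analytic and bounded by $B$. Let $z(w)$ map the unit disk conformally onto it, with $z(0)=0$ and $z'(0)>0$. This map is real and increasing on $(-1,1)$, and $z(w_*)=1$ for some $w_*\in(0,1)$. Choose $0<w_0<\min(w_*,1-w_*)$ such that $z(w_0)u_*\le\ln(1+\delta_0)$. Theorem 1 then applies at each node $w_l=lw_0/k$, $l=1,\dots,k$, and at the node $w=0$.

Interpolate $\av O_{\bt,z(w)}$ at these $k+1$ nodes by a polynomial of degree $k$. By Hermite's contour formula, on circles approaching $|w|=1$, the error at $w_*$ is at most
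\[
 \frac{B}{1-w_*}\left(\frac{w_*}{1-w_0}\right)^{k+1}.
\]
Since $w_*<1-w_0$, this is below $\eps/2$ for some $k=O(\ln(1/\eps))$. The absolute values of the Lagrange coefficients at $w_*$ sum to at most
\[
 \sum_{l=0}^k\frac{(k/w_0)^k}{l!\,(k-l)!}=\frac{(2k/w_0)^k}{k!}\le(2e/w_0)^k .
\]
It is therefore enough to estimate each nodal value to accuracy $(\eps/2)(w_0/2e)^k$, which is at least a constant times a fixed power of $\eps$. Theorem 1, with failure probability $\alpha/(k+1)$ at each node, completes the proof. $\square$

\section{Proof of Theorem 3}

\textit{Part (a).} For complex $|t|\le b/4$, the functions $h_j=e^{to_j}-1$ satisfy $|h_j|\le b/3$. By Lemma 1, $\av{Oe^{tNO}}/\av{e^{tNO}}$ is analytic and bounded by $M$ on this disk. By the Schwarz lemma it differs from $\av O$ by at most $4M^2|t|$. Integrating over real $t$ gives
\[
 \ln\av{e^{tN(O-\av O)}}\le2M^2Nt^2 .
\]
We may assume $\zeta\le2$. Taking $t=\pm\zeta/(4M^2)$ shows that $|O-\av O|\ge\zeta$ has probability at most $2e^{-N\zeta^2/(8M^2)}$, and $8M^2=32/b^2$. A union bound over the configurations proves the claim, since a weighted average lies between the smallest and largest sample.

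\textit{Part (b).} We construct two systems that are hard to distinguish and apply the two-point method~\cite{tsybakov}. Each cell carries a spin $\sigma_j=\pm1$. In a sufficiently large box, place $k$ adjacent cubic blocks of side $w=\lceil(e/\delta^2)^{1/d}\rceil$ in a row, starting next to a cell $a$. Take $O=\sigma_a$, and set $f_j=\delta\sigma_j$ in the blocks and $f_j=0$ elsewhere.

Build a rooted tree as follows. From a root in cell $a$, a chain of $wk$ nodes runs along one edge of the row. At the first corner of each block, the chain node has a second child. This child is the root of a shortest-path spanning tree of the block, whose depth is less than $dw$. Each cell holds at most two nodes.

Every node $v$ other than the root carries a hidden spin $\tau_v=\pm1$ and a weight $1+J\tau_vP_v$. For a chain node, $P_v$ is the product of the hidden spins of its children, or one if it has none. For a block node in cell $j$ at depth $l$ within its block, $P_v$ is $J^{dw-l}\sigma_j$ plus the sum of the hidden spins of its children. The root has weight $1\pm J\sigma_a\tau_{v_1}$, where $v_1$ is its child, and this sign distinguishes the two systems. All spins are independent and uniform under $\mathbb{E}$, and $g_j$ is the product of the weights in cell $j$. Since $|P_v|\le d+1$, we can fix $J=J(d)\le1/(d+1)$ so small that the weights are positive and Eq.~\eqref{eq:criterion} holds with $b=x_*/2$.

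Average over the hidden spins, starting from the leaves. Each $P_v$ is multilinear and $\mathbb{E}[\tau(1+\tau x)]=x$. By induction, the subtree at $v$ gives a factor $1+\tau_vx_v$, where $x_v$ is $JP_v$ with each child's spin replaced by that child's $x$. In particular $|x_v|\le1$, and the root of a block gives $J^{dw+1}$ times the sum of the $\sigma_j$ in the block. The visible spins thus have density $1\pm X$ with respect to the uniform law, where
\[
 X=A\,\sigma_a\prod_{i=1}^k\ \sum_{j\in\text{block }i}\sigma_j,\qquad |X|\le J\le\tfrac12,
\]
and $A=J^{1+wk+(dw+1)k}\ge J^{(d+3)wk}$.

After the correction, the averages of $O$ in the two systems are $\pm F$, with $F=A(\delta w^d)^k$. We have $A\le F\le\delta^k$, so $F\to0$ as $k\to\infty$. Moreover,
\[
 \mathbb{E}X^2=A^2w^{dk}=\frac{F^2}{(\delta^2w^d)^k}\le F^2e^{-k}.
\]
The relative entropy between the two laws of the visible spins is at most $\mathbb{E}[4X^2/(1-X)]\le8\,\mathbb{E}X^2$. An estimator with error at most $\eps=F/2$ determines the sign. If it succeeds with probability $3/4$ in both systems, the laws of its $n$ samples are at total variation distance at least $1/2$. Pinsker's inequality then gives $n\ge e^k/(16F^2)$. Finally, $F\ge A$ implies
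\[
 k\ge\frac{\ln(1/F)}{(d+3)\,w\ln(1/J)},
\]
and $w\le2(e/\delta^2)^{1/d}$. Together these give $n\ge c'\eps^{-2-c'\delta^{2/d}}$. $\square$

\begin{thebibliography}{99}

\bibitem{frenkel} D. Frenkel and B. Smit, \textit{Understanding Molecular Simulation}, 3rd ed. (Academic Press, 2023).
\bibitem{behler} J. Behler and M. Parrinello, Phys. Rev. Lett. \textbf{98}, 146401 (2007).
\bibitem{zhang} L. Zhang, J. Han, H. Wang, R. Car, and W. E, Phys. Rev. Lett. \textbf{120}, 143001 (2018).
\bibitem{norgaard} A. B. Norgaard, J. Ferkinghoff-Borg, and K. Lindorff-Larsen, Biophys. J. \textbf{94}, 182 (2008).
\bibitem{thaler} S. Thaler and J. Zavadlav, Nat. Commun. \textbf{12}, 6884 (2021).
\bibitem{rocken} S. R\"ocken and J. Zavadlav, npj Comput. Mater. \textbf{10}, 69 (2024).
\bibitem{pena} P. Pe\~na-Cano and P. M. Piaggi, Hybrid ab initio and empirical machine learning models for the potential energy surface, arXiv:2511.14352.
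\bibitem{wang} Z. Wang, L. Song, Y. Zeng, X. Gong, R. Shi, and M. Su, Inferring interatomic potentials from dynamical observables without differentiating trajectories, arXiv:2611.32851.
\bibitem{lechner} M. M. Lechner, P. G. Bolhuis, and C. P. Goodrich, Path-space inverse design over rugged landscapes via differentiable path reweighting, arXiv:2612.35030.
\bibitem{chatterjee} S. Chatterjee and P. Diaconis, Ann. Appl. Probab. \textbf{28}, 1099 (2018).
\bibitem{majumdar} S. Majumdar \textit{et al.}, Reweighting free energy profiles between universal machine learning interatomic potentials for fast consensus building, arXiv:2605.15630.
\bibitem{zwanzig} R. W. Zwanzig, J. Chem. Phys. \textbf{22}, 1420 (1954).
\bibitem{rigol} M. Rigol, T. Bryant, and R. R. P. Singh, Phys. Rev. Lett. \textbf{97}, 187202 (2006).
\bibitem{rebeschini} P. Rebeschini and R. van Handel, Ann. Appl. Probab. \textbf{25}, 2809 (2015).
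\bibitem{generative} A generative algorithm for atomically heterogeneous materials, arXiv:2612.51200.
\bibitem{lebowitz} J. L. Lebowitz and O. Penrose, Commun. Math. Phys. \textbf{11}, 99 (1968).
\bibitem{duneau} M. Duneau, D. Iagolnitzer, and B. Souillard, Commun. Math. Phys. \textbf{35}, 307 (1974).
\bibitem{barvinok} A. Barvinok, \textit{Combinatorics and Complexity of Partition Functions} (Springer, 2016).
\bibitem{yang} C. N. Yang and T. D. Lee, Phys. Rev. \textbf{87}, 404 (1952).
\bibitem{dobrushin} R. L. Dobrushin and S. B. Shlosman, J. Stat. Phys. \textbf{46}, 983 (1987).
\bibitem{borgs} C. Borgs, J. Chayes, J. Kahn, and L. Lov\'asz, Random Struct. Algorithms \textbf{42}, 1 (2013).
\bibitem{kotecky} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\bibitem{tsybakov} A. B. Tsybakov, \textit{Introduction to Nonparametric Estimation} (Springer, 2009).

\end{thebibliography}

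\end{document}
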